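\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bP{{\mathbb P}}
\def\bC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\cY{{\mathcal Y}}
\def\Mor{\mathrm{Mor}}

\title{Curves of arbitrary genus on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the irreducible components of the space of maps of degree $d \geq 33g+68$ from an arbitrary smooth curve of genus $g$ to a smooth prime Fano threefold containing no cone of lines. There is one main component, and all the others come from lines and conics. This gives an effective form of Geometric Manin's Conjecture in every genus. We also show that the fixed-domain Gromov-Witten invariants of positive genus are asymptotically enumerative exactly when there is no cone.
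\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano threefold over $\bC$ with Picard rank $1$, and put $H=-K_X$. We measure degrees by $H$, and we call rational curves of degrees $1$ and $2$ lines and conics. Lehmann and Tanimoto \cite[Theorem 1.1]{LT21} listed the components of $\Mor(\bP^1,X)$ when $X$ is general of index $1$, $H$ is very ample and $4 \leq H^3 \leq 18$. In this paper we replace $\bP^1$ by any smooth curve. The only condition we need is the following.
\begin{equation}\tag{$*$}
\text{Each point of $X$ lies on only finitely many lines.}
\end{equation}
It holds for every smooth $X$ with $H^3 \geq 6$, and for the general $X$ with $H^3=2$ or $4$ (Lemma \ref{lemm: star}).

\begin{theo} \label{theo: main}
Let $X$ be a smooth Fano threefold of Picard rank $1$ and index $1$ or $2$ satisfying $(*)$. Let $B$ be any smooth projective curve of genus $g$, and let $d \geq 33g+68$ be divisible by the index. The components of $\Mor_d(B,X)$ are the following:
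\begin{itemize}
\item there is exactly one component whose general member does not lift to the universal family of lines or of conics; it is generically smooth of dimension $d+3(1-g)$, and its evaluation at $j$ general points of $B$ dominates $X^j$ for every $j \leq (d-1)/3-g$;
\item for each component of the space of lines, there is one component of degree $d$ covers of these lines;
\item when $d$ is even, for each component of the space of conics, there is one component of degree $d/2$ covers of these conics;
\item the general member of any other component lifts to the universal family of lines or of conics and induces a non-constant map from $B$ to the base of that family.
\end{itemize}
\end{theo}

The bound does not depend on $X$ or on the moduli of $B$. It has to grow at least linearly in $g$, because the expected dimension is negative for $d<3g-3$. We do not claim that the constants are optimal. Components of the last kind occur for some curves $B$ and not for others (Example \ref{exam: lists}).

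For rational curves, \cite{LT21} was extended by Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT22}, and then by Burke and Jovinelly \cite{BJ22}, who classified the free rational curves on all smooth Fano threefolds. We use both papers. In positive genus, Lehmann, Riedl and Tanimoto \cite{LRT23} showed that non-free components of large degree are governed by the Fujita invariant, without counting the free components. The components have been classified in genus $1$ for del Pezzo threefolds of degrees $3$, $4$ and $5$, by Feng \cite{Fen26} and by Feng and Okamura \cite{FO26}. Hase-Liu \cite{HL24} treated all genera for hypersurfaces of very low degree. We know of no classification in the literature for a threefold of index $1$ and Picard rank $1$ in positive genus.

The classifications of \cite{LT21}, \cite{BJ22} and \cite{FO26} use induction on the degree, following \cite{HRS04}. This requires a description of the curves of low degree, which is not available in high genus. We use induction on the genus instead. The main step is a strong form of Movable Bend and Break (Theorem \ref{theo: mbb}). It shows that suitable incidence conditions cut the whole space of stable maps with fixed domain down to a \emph{smooth} proper curve. The number of components of such a curve cannot change when $B$ moves. Together with a degeneration to a nodal curve, this reduces the genus by one.

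The proof of Theorem \ref{theo: mbb} is a dimension count in the style of \cite{LP23} and \cite{BLLRST23}. The idea of controlling Bend and Break by imposing many incidences comes from \cite{LT21}, \cite{BLRT22} and \cite{LT22}. Degenerating the domain to a rational nodal curve is a device used by Tian and Zong \cite{TZ14} for $1$-cycles.

In Section \ref{sec: GM} we deduce Geometric Manin's Conjecture for $X$ and $B$, with the following asymptotic formula for the counting function.

\begin{coro} \label{coro: manin}
In the situation of Theorem \ref{theo: main}, $\Mor_d(B,X)$ has exactly one Manin component. If $X$ has index $1$ and $q>1$, then as $d \to \infty$
\[
\overline{N}(X,B,q,d) \sim \frac{q^{3-3g}}{1-q^{-1}}\, q^d .
\]
\end{coro}

We have not been able to remove $(*)$ from Theorem \ref{theo: main}. It excludes some special threefolds of degrees $2$ and $4$, such as the Fermat quartic. For the enumerative application in Section \ref{sec: gw}, however, the condition is sharp.

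\begin{coro} \label{coro: gw}
Let $X$ be a smooth Fano threefold of Picard rank $1$ and index $1$, and let $g \geq 1$. The fixed-domain Gromov-Witten invariants of $X$ of genus $g$ are enumerative in all large degrees if and only if $(*)$ holds. In that case they are enumerative for $d \geq 21(g+1)$.
\end{coro}

The ``only if'' part is due to \cite{BLLRST23}, where enumerativity is also proved for Fano threefolds with no surface swept out by lines.

\section{Preliminaries}

We work over $\bC$. Throughout, $X$ is a smooth Fano threefold of Picard rank $1$ and index $1$ or $2$, and $H$ also denotes any pullback of $-K_X$. We use the classification \cite{IP99}. We fix $g$, and $C$ always denotes a smooth projective curve of genus $\gamma \leq g$. Every component of $\Mor_d(C,X)$ has dimension at least $d+3-3\gamma$. A very general point is one that is generic over a countable field of definition.

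\begin{theo}[{\cite[Theorem 1.1]{BJ22}}] \label{theo: BJ}
For each $e \geq 4$ divisible by the index, the very free maps form a non-empty irreducible open subset of $\Mor_e(\bP^1,X)$.
\end{theo}

\begin{lemm} \label{lemm: dimension}
Let $\cY \to C$ be a surjective morphism of relative dimension $r$ from a smooth projective variety. Let $V$ be an irreducible family of sections $\sigma$ that dominates $\cY$ and whose members pass through $i$ fixed points. Then
\[
\dim V \leq -K_{\cY/C}\cdot \sigma + r(1-i).
\]
In particular, a dominant family of maps $f$ from $C$ to a smooth projective variety $W$ has dimension at most $-K_W \cdot f+\dim W$.
\end{lemm}

\begin{proof}
Let $\mathcal E$ be the normal bundle of a general $\sigma$, twisted down by the $i$ points. The tangent space of $V$ lies in $H^0(\mathcal E)$, and it generates $\mathcal E$ generically. Thus $\cO_C^{\oplus r} \subset \mathcal E$, and so $h^0(\mathcal E) \leq \deg \mathcal E+r$.
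\end{proof}

\begin{defi}
An irreducible family $V \subset \Mor(C,X)$ \emph{interpolates $j$ points} if evaluation at $j$ general points of $C$ is a dominant map $V \to X^j$.
\end{defi}

\begin{lemm} \label{lemm: vanishing}
Suppose that $V$ interpolates $j>\gamma$ points. Then a general $f \in V$ satisfies $H^1(C,f^*T_X(-D))=0$ for every effective divisor $D$ of degree at most $j-\gamma$.
\end{lemm}

\begin{proof}
By generic smoothness, $H^0(f^*T_X)$ surjects onto the sum of the fibers at general points $p_1,\dots,p_j$. So $f^*T_X$ contains $\cO(p_1+\dots+p_{j-1})^{\oplus 3}$ with torsion quotient. Given $D$, we may choose the points so that $\cO(p_1+\dots+p_{j-1}-D)$ is a general line bundle of degree at least $\gamma-1$. Such a bundle has no $H^1$.
\end{proof}

\begin{lemm} \label{lemm: stein}
Let $V \to W \to X$ be morphisms of varieties with $W$ normal. If $V \to X$ is dominant with irreducible general fibers, then so is $W \to X$.
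\end{lemm}

\begin{proof}
The map $W \to X$ factors through the normalization $X'$ of $X$ in the algebraic closure of $\bC(X)$ in $\bC(W)$. Since $V$ dominates $X'$, we have $X'=X$.
\end{proof}

\section{Manin's invariants for subvarieties and covers}

Let $Y$ be a projective variety with a map to $X$ that is generically finite onto its image. The Fujita invariant $a(Y)$ is the least $t$ such that $K+tH$ is pseudo-effective on a resolution of $Y$. A rational curve of degree $e$ has $a=2/e$, and other curves have $a \leq 0$.

\subsection{Surfaces}

The next result is a version of \cite[Theorem 5.1]{LT21} and \cite[Theorem 4.1]{BLRT22}. We give a proof that covers all of our threefolds at once.

\begin{prop} \label{prop: surfaces}
Let $Y \subset X$ be a surface with $a(Y)>3/4$, and let $S$ be the minimal resolution of its normalization. Then there is a fibration $S \to \Gamma$ onto a curve, with general fiber $F$, such that one of the following holds:
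\begin{enumerate}
\item $a(Y)=1$, $F$ is a conic, and $K_S+H \equiv cF$ with $c>0$;
\item $a(Y)=2$, $F$ is a line, and $K_S+2H \equiv cF$ with $c \geq 2$.
\end{enumerate}
In both cases $F$ is the only rational curve of its degree in $Y$ through a general point.
\end{prop}

\begin{proof}
By \cite[Lemma 4.5]{LT21}, the number $a=a(Y)$ has the form $2/n$ or $3/n$, so $a \geq 1$. Every $(-1)$-curve on $S$ has positive degree. Hence the pseudo-effective divisor $K_S+aH$ is nef. It is semiample by the basepoint-free theorem, and it is not big.

Suppose that $K_S+aH \equiv 0$. Then $S$ is a weak del Pezzo surface and $H^2 \cdot Y \leq K_S^2 \leq 9$. So either $X$ has index $1$ and $H^3 \leq 8$, or $X$ has index $2$ and $(H/2)^3 \leq 2$. In all these cases $X$ is a complete intersection in the smooth locus of a weighted projective space $\bP$. There are exact sequences of vector bundles
\[
0 \to \bigoplus \cO_X(-d_i) \to \Omega_{\bP}|_X \to \Omega_X \to 0, \qquad
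0 \to \Omega_{\bP}|_X \to \bigoplus \cO_X(-w_i) \to \cO_X \to 0
\]
with $d_i,w_i>0$. Pull them back along $\psi: S \to X$. Kawamata-Viehweg vanishing on $S$ gives $H^0(S,\psi^*\Omega_X)=0$. On the other hand, the map $\wedge^2T_S \to \psi^*\wedge^2T_X=\psi^*\Omega_X(H)$ embeds $\cO(-K_S-H)$ in $\psi^*\Omega_X$. The divisor $-K_S-H \equiv (a-1)H$ is nef, so it has a section by Riemann-Roch. This is a contradiction.

Thus $K_S+aH \equiv cF$ with $c>0$, where $F$ is the general fiber of a fibration. Adjunction shows that $F$ is rational and $aH \cdot F=2$, which leaves the two cases listed. In the second case $X$ has index $1$, so $H^3$ and $H^2 \cdot Y$ are even. Hence $c=(K_S+H)\cdot H+H^2 \cdot Y$ is even. Finally, a rational curve $Q$ through a general point of $S$ has $K_S \cdot Q \leq -2$. If it has degree $2/a$, then $F \cdot Q=0$, so it is a fiber.
\end{proof}

\begin{coro} \label{coro: linesconics}
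Each component of the space of lines has dimension $1$. No surface in $X$ contains a two-dimensional family of conics. Each component of the space of conics is a dominant family of dimension $2$.
\end{coro}

\begin{proof}
The expected dimensions are $1$ and $2$. Lines are not free, so each component of the space of lines sweeps out a surface with $a \geq 2$, and Proposition \ref{prop: surfaces} applies. A two-dimensional family of conics $Q$ in a surface $Y$ would have $-K_S \cdot Q \geq 3$. Then $a(Y)=2$ and $cF \cdot Q \leq 1$. This forces $F \cdot Q=0$, which is impossible because the fibers are lines. The last claim follows.
\end{proof}

\begin{lemm} \label{lemm: star}
Condition $(*)$ holds if $H^3 \geq 6$. It also holds for a general quartic threefold, a general double quadric and a general sextic double solid.
\end{lemm}

\begin{proof}
In index $2$ there are no lines. In index $1$ with $H^3 \geq 6$, the divisor $H$ embeds $X$ in a projective space of dimension at least $5$. A cone of lines would lie in the embedded tangent space $\bP^3$ at its vertex, and so in two different members of $|H|$. But all members of $|H|$ are integral.

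The normal bundle of a general line of a cone has a non-zero section with a zero, so it has $h^0 \geq 2$. By Corollary \ref{coro: linesconics}, such a line is a singular point of the Hilbert scheme. In each of the three remaining families, containing a given line of the ambient space imposes a constant number of independent affine-linear conditions on the equation of $X$. So the pairs $(X,\ell)$ form a smooth variety, and the Hilbert scheme of lines of a general $X$ is smooth.
\end{proof}

\subsection{$a$-covers}

An $a$-cover is a generically finite dominant morphism $W \to X$ of degree at least $2$, with $W$ smooth and projective and $a(W)=1$.

\begin{theo}[{\cite[Theorem 5.4]{BLRT22}}] \label{theo: norigid}
A smooth Fano threefold has no $a$-cover $W$ for which $K_W+H$ has Iitaka dimension $0$.
\end{theo}

\begin{defi}
A component of $\Mor_d(C,X)$ is \emph{accumulating} if its general member lifts to the universal family of lines or of conics. That is, it factors through a map $C \to \overline M_{0,1}(X,e)$, with $e \in \{1,2\}$, which sends a general point of $C$ to a pointed line or conic.
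\end{defi}

\begin{lemm} \label{lemm: nolift}
Let $M$ be a component of $\Mor_d(C,X)$ that interpolates $\gamma+2$ points. Then its general member does not lift to any given generically finite cover $W \to X$ of degree at least $2$. In particular $M$ is not accumulating.
\end{lemm}

\begin{proof}
Suppose that it does. We may take $W$ smooth and projective, with ramification divisor $R \sim K_W+H$. There is an irreducible family of lifts $\tilde f$ dominating $M$. Its evaluation at two general points dominates $W \times W$. By Lemma \ref{lemm: vanishing}, $M$ is generically smooth and $f^*T_X$ is globally generated for general $f$. By generic smoothness $H^0(\tilde f^*T_W) \to H^0(f^*T_X)$ is onto. Hence $\tilde f^*T_W \to f^*T_X$ is onto, and so $R \cdot \tilde f=0$.

Thus $R$ is not big, and $a(W)=1$. A member of $|lR|$ through a general point of $W$ would contain the lifts through that point, and these cover $W$. So $R$ has Iitaka dimension $0$, contrary to Theorem \ref{theo: norigid}.

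For the last claim, note that lines do not cover $X$. The universal family over a component of the space of conics has degree at least $2$ over $X$. Otherwise the conics would be the fibers of a rational map on $X$. A general conic is free, so it would avoid the indeterminacy locus and be disjoint from some divisor. This is impossible in Picard rank $1$.
\end{proof}

\section{Low degree curves}

From now on we assume $(*)$. Fix a dense open set $X^\circ \subset X$ such that every non-constant map $\bP^1 \to X$ of degree at most $4$ meeting $X^\circ$ is free \cite[II.3.11]{Kol96}. No line meets $X^\circ$. Free curves of degree $e$ through any given point of $X$ depend on at most $e-2$ parameters.

\subsection{Chains of rational curves}

Let $J_e(w)$ be the union of the images of the genus $0$ stable maps of degree $e$ that pass through $w \in X$. We put $J_0(w)=\{w\}$.

\begin{lemm} \label{lemm: chains}
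Let $e \geq 1$.
\begin{enumerate}
\item For every $w$ we have $\dim J_e(w) \leq e$ and $\dim (J_e(w) \cap X^\circ) \leq e-1$.
\item If $w \in X^\circ$, then $\dim J_e(w) \leq e-1$. The maps with at least two non-contracted components sweep out a subset of dimension at most $e-2$.
\item For $w$ outside a closed subset of dimension at most $1$, we have $\dim J_e(w) \leq e-1$ for all $e \geq 2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The case $e=1$ is $(*)$, and the case $e \geq 4$ is trivial. A point of $J_2(w) \cap X^\circ$ lies on one of the finitely many free conics through $w$. A point of $J_3(w) \cap X^\circ$ lies on a free curve of degree at most $3$ through $w$, or on a free conic meeting one of the finitely many lines through $w$. These curves sweep out at most a surface. Since $\dim (X \setminus X^\circ) \leq 2$, this proves (1). It also proves (3) for $e \geq 3$.

(2) The set $J_1(w)$ is empty, and $J_2(w)$ is a finite union of free conics. Each of these conics meets $X \setminus X^\circ$ in finitely many points, so it meets finitely many lines. This settles $e \leq 3$. Let $e=4$, and consider a point of $X^\circ$ on a map with at least two non-contracted components. It lies on a free curve of degree at most $3$ through $w$, or on a free conic meeting $J_2(w)$. These sweep out at most a surface. The case $e \geq 5$ is trivial.

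(3) It remains to treat $e=2$, with $w$ a general point of a two-dimensional component $Y$ of $X \setminus X^\circ$. Non-free conics through $w$ lie in $Y$, so there are finitely many by Corollary \ref{coro: linesconics}. By Proposition \ref{prop: surfaces}, each point of some dense open subset of $Y$ lies on at most one line. So a line through $w$ meets other lines at only finitely many of its points. By $(*)$ it meets only finitely many lines.
\end{proof}

\begin{lemm} \label{lemm: normalbundle}
All but finitely many lines have normal bundle $\cO \oplus \cO(-1)$ or $\cO(1) \oplus \cO(-2)$.
\end{lemm}

\begin{proof}
We may assume that the index is $1$. Then $|H|$ defines either an embedding or a double cover ramified along a smooth surface with ample canonical class. Such a surface contains finitely many lines. The normal bundle of any other line has degree $-1$ and injects into a sum of copies of $\cO(1)$.
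\end{proof}

\subsection{Quartic curves}

Let $N \subset \Mor_4(\bP^1,X)$ be the very free locus, and let $N_y$ be the set of $\rho \in N$ with $\rho(\infty)=y$. We regard $N_y$ as a smooth scheme over $X$ via $\rho \mapsto \rho(0)$. The next statement is a Lefschetz property of the kind studied in \cite{Kol15}.

\begin{lemm} \label{lemm: lefschetz}
Let $V \to X$ be a dominant morphism from a variety. Then $V \times_X N_y$ is irreducible for general $y \in X$.
\end{lemm}

\begin{proof}
By Theorem \ref{theo: BJ} and Lemma \ref{lemm: nolift}, the map $N \times \bP^1 \to X$ factors through no non-trivial finite cover. So its general fiber is irreducible. That fiber is a $\mathrm{PGL}_2$-homogeneous bundle over $\bP^1$. Hence the evaluation maps $\mathrm{ev}_0, \mathrm{ev}_\infty: N \to X$ have irreducible general fibers.

Since $N_y \to X$ is flat, we may shrink $V$. So assume that $V$ is smooth and is a topological fiber bundle over $U=X \setminus \Delta$, for some divisor $\Delta$. Put $N^\circ=\mathrm{ev}_0^{-1}(U)$ and $N_y^\circ=N_y \cap N^\circ$. It suffices to show that $\pi_1(N_y^\circ) \to \pi_1(U)$ is onto.

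After shrinking its target, $\mathrm{ev}_\infty$ makes $N^\circ$ a fiber bundle with connected fibers. So the image of $\pi_1(N^\circ_y)$ is normal in $\pi_1(N^\circ)$. The latter group surjects onto $\pi_1(U)$, because $\mathrm{ev}_0$ has irreducible general fibers. Thus the image of $\pi_1(N_y^\circ)$ is normal in $\pi_1(U)$.

A general $\rho \in N_y$ is transverse to $\Delta$, and it meets every component of $\Delta$ because the Picard rank is $1$. The maps $z \mapsto \rho(z+t)$ lie in $N_y$ and send $0$ to $\rho(t)$. So the image contains a small loop around each component of $\Delta$. These loops normally generate $\pi_1(U)$, since $X$ is simply connected.
\end{proof}

\section{Movable Bend and Break} \label{sec: mbb}

We consider maps $f: C \to X$ of degree $d$ in three situations. Each has a set $A \subset C$ of special points and an expected dimension $\delta$.
\begin{enumerate}
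\item[(I)] $A=\emptyset$ and there is no constraint. Here $\delta=d+3-3\gamma$.
\item[(II)] $A=\{u,v\}$, and $f(u)=y$, $f(v)=y'$ for given $y,y' \in X^\circ$. Here $\delta=d-3-3\gamma$.
\item[(III)] $A=\{u,v\}$ and $f(u)=f(v)$. Here $\delta=d-3\gamma$.
\end{enumerate}
In (II) and (III) we assume that $u \neq v$ and $\gamma \leq g-1$. Thus $\delta \geq d-3g$ in all cases.

Let $G^m$ be the space of stable maps of degree $d$ with $m$ marked points lying over distinct, varying points $p_1,\dots,p_m$ of $C \setminus A$. In case (I) the stabilized domain is $(C,p_1,\dots,p_m)$. In case (II) there are two more marked points, which lie over $u,v$ and map to $y,y'$. In these two cases we may also view the elements of $G^m$ as stable maps to $C \times X$. In case (III) the stabilized domain is the nodal curve $C/(u \sim v)$ with the points $p_i$. In every case $G^m$ is proper over the space of tuples $(p_1,\dots,p_m)$.

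An element of $G^m$ consists of a \emph{handle} $f_0: C \to X$ and some \emph{bubbles}. The bubbles are the connected components of the rest of the domain, and they are trees of rational curves of positive degree. In case (III) one bubble may join $u$ to $v$. We write $z_i \in X$ for the image of the $i$th marked point.

In cases (I) and (II) we call an element \emph{unobstructed} if two conditions hold. First, it is a limit of maps without bubbles. Second, in any family of the data $(C,u,v,y,y')$, the relative space $G^m$ is smooth of relative dimension $m+\delta$ at this element.

\begin{theo} \label{theo: mbb}
Let $\eta \in \{0,1\}$ and $m \geq k \geq j \geq 4g+8$, and assume that $3k+j \geq d+3g+5$. Let $\Sigma \subset G^m$ be an irreducible locally closed subset such that:
\begin{enumerate}
\item[(a)] $(p_1,\dots,p_m,z_1,\dots,z_j): \Sigma \to C^m \times X^j$ is dominant;
\item[(b)] $z_i: \Sigma \to X$ is dominant for each $i \leq k$;
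\item[(c)] the image of $\Sigma$ in $C^m \times X^m$ has dimension at least $m+\delta-\eta$.
\end{enumerate}
Then a general element of $\Sigma$ has at most $\eta$ bubbles. Moreover:
\begin{enumerate}
\item if $\eta=0$, then $f_0(A) \subset X^\circ$, and $H^1(f_0^*T_X(-D))=0$ for every effective divisor $D$ of degree at most $j-\gamma$;
\item in cases \textup{(I)} and \textup{(II)} the element is unobstructed, and its bubble, if there is one, is a line or a free rational curve.
\end{enumerate}
\end{theo}

\begin{proof}
We shrink $\Sigma$ freely. Let $d_0$ be the degree of the handle and $s$ the number of bubbles. Let $e_i \geq 0$ be the degree of the bubble over $p_i$, and put $w_i=f_0(p_i)$, so that $z_i \in J_{e_i}(w_i)$. Let $V \subset \Mor_{d_0}(C,X)$ be the family of handles, and let $Y \subset X$ be the subvariety it sweeps out. Let $\tau_i$ be the dimension of the set of pairs $(p_i,z_i)$ that occur with a given general handle. By (c),
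\begin{equation} \label{eq: count}
m+\delta-\eta \leq \dim V+\sum_{i=1}^m \tau_i .
\end{equation}

\noindent\textbf{Step 1: the handles dominate $X$.}
Suppose that $Y \neq X$. For $i \leq k$ we have $z_i \in X^\circ \setminus Y$. So $e_i \geq 2$, and $\tau_i \leq e_i$ by Lemma \ref{lemm: chains}(1). For the other indices $\tau_i \leq e_i+1$. Thus $\sum \tau_i \leq m+d-d_0-k$, and \eqref{eq: count} gives
\begin{equation} \label{eq: lower}
\dim V \geq d_0+k-3g-1 > d_0+2 .
\end{equation}
By Lemma \ref{lemm: dimension}, $Y$ is a curve or a surface with $a(Y)>1$. So it is a line, or a surface as in Proposition \ref{prop: surfaces}(2). Let $\nu$ be the number of indices $i \leq j$ with $e_i=2$. We claim that
\begin{equation} \label{eq: upper}
\dim V \leq 2d_0+3-\nu .
\end{equation}
If $Y$ is a line, then $\dim V \leq 2d_0+1$. Also $\nu=0$, because the free conics meeting $Y$ do not cover $X$.

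If $Y$ is a surface, lift the handles to $S$ and put $\beta=F \cdot f_0$. Lemma \ref{lemm: dimension} gives
\[
\dim V \leq 2d_0-c\beta+2 \leq 2d_0-2\beta+2 .
\]
For each of the $\nu$ indices, $z_i$ lies on one of the finitely many free conics through $w_i$. By (a), the corresponding points $w_i$ dominate $Y^\nu$, even when the $p_i$ are fixed and general. So the induced maps $C \to \Gamma$ of degree $\beta$ depend on at least $\nu$ parameters. Hence $\nu \leq 2\beta+1$, which proves \eqref{eq: upper}.

The bubbles have total degree $d-d_0 \geq 2k+j-\nu$. Together with \eqref{eq: lower} and \eqref{eq: upper} this yields
\[
k-3g-4+\nu \leq d_0 \leq d-2k-j+\nu .
\]
Thus $3k+j \leq d+3g+4$, contrary to the hypothesis.

\smallskip
\noindent\textbf{Step 2: positivity of the handle.}
If $e_i=0$ then $\tau_i \leq 1$. We claim that $\tau_i \leq e_i$ when $e_i>0$. If $w_i \in X^\circ$, this is Lemma \ref{lemm: chains}(2). Otherwise $p_i$ lies in the finite set $f_0^{-1}(X \setminus X^\circ)$, and we use Lemma \ref{lemm: chains}(1). Hence
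\begin{equation} \label{eq: tau}
\sum \tau_i \leq m+\sum_{e_i>0}(e_i-1).
\end{equation}
Since $\dim V \leq d_0+3$, the right side of \eqref{eq: count} is at most $m+d+3-s$. So $s \leq 3g+4$. By (a), $V$ interpolates $j-s \geq g+4$ points. Lemma \ref{lemm: vanishing} now gives
\begin{equation} \label{eq: four}
H^1(C,f_0^*T_X(-D))=0 \quad \text{for every effective $D$ of degree at most $4$.}
\end{equation}

\smallskip
\noindent\textbf{Step 3: counting again.}
By \eqref{eq: four}, $\Mor_{d_0}(C,X)$ is smooth of the expected dimension at $f_0$, and evaluation on $A$ is smooth there. A bubble of degree $e$ over $A$ relaxes the constraint on the handle by at most $e-1$ dimensions. In case (II) this is Lemma \ref{lemm: chains}(2), applied to $y$ or $y'$. In case (III), parts (1) and (2) of that lemma show that the pairs $(w,w')$ with $w' \in J_e(w)$ form a set of dimension at most $e+2$, while the diagonal has dimension $3$. Therefore
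\begin{equation} \label{eq: V}
\dim V \leq \delta-(d-d_0)+\sum_{\text{bubbles over } A}(e-1).
\end{equation}
By \eqref{eq: tau} and \eqref{eq: V}, the right side of \eqref{eq: count} is at most $m+\delta-s$. Hence $s \leq \eta$.

If $\eta=0$, then $V$ interpolates $j$ points, and Lemma \ref{lemm: vanishing} gives the vanishing in (1). Also $V$ is dense in a component of the space of maps satisfying the constraint. In case (III) evaluation at $u$ is smooth on this space, so $f_0(u) \in X^\circ$. This proves (1).

\smallskip
\noindent\textbf{Step 4: the bubble.}
We prove (2). If $s=0$, it follows from \eqref{eq: four}. Suppose that $s=1$, and let $e$ be the degree of the bubble. Then equality holds in \eqref{eq: tau} and \eqref{eq: V}.

First suppose that the bubble lies over $A$, or over some $p_i$ with $w_i \in X^\circ$. Equality means that it joins a given point of $X^\circ$ to a point moving in dimension $e-1$. In particular $e \leq 4$. By Lemma \ref{lemm: chains}(2), the bubble is an irreducible free curve. By \eqref{eq: four}, the pullback of $T_X$ to the whole domain, twisted down by the marked points over $A$, has no $H^1$. So the element is unobstructed.

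In the remaining cases $V$ is dense in a component of the space of maps of degree $d-e$ satisfying the constraint. Apply \eqref{eq: four} to $D=A+2q$. It shows that taking the $1$-jet of a map at a varying point $q \in C \setminus A$ is a smooth morphism. So a general handle avoids any given set of $1$-jets of codimension at least $2$.

If the bubble lies over no $p_i$, then $e=1$ by \eqref{eq: count}. If it lies over $p_i$ and $w_i \notin X^\circ$, then $\dim J_e(w_i)=e$, so $e=1$ by Lemma \ref{lemm: chains}(3), and $z_i$ moves along the line. Thus the bubble is a line $\ell$, attached at some point $q$. By the preceding paragraph, $\ell$ is none of the exceptions in Lemma \ref{lemm: normalbundle}. By the same paragraph and $(*)$, if $\cN_{\ell/X}=\cO(1) \oplus \cO(-2)$, then $df_0(q)$ has non-zero image in the quotient $\cO(-2)$.

Embed $C \cup \ell$ in $C \times X$, and let $\cN$ be its normal bundle. By \cite[Lemma 2.6]{GHS03}, $\cN|_\ell$ is obtained from $\cO \oplus \cN_{\ell/X}$ by allowing a simple pole at the node in the direction of the handle. So $H^1(\cN|_\ell)=0$ for both types of line. Likewise $\cN|_C$ contains $f_0^*T_X$ with torsion quotient. The sequence
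\[
0 \to \cN|_C(-A-q) \to \cN(-A) \to \cN|_\ell \to 0
\]
gives $H^1(\cN(-A))=0$, which proves the required smoothness. Ignoring the markings, the nearby maps that have a bubble depend on only $\delta-1$ parameters, by $(*)$. So the element is a limit of maps without bubbles.
\end{proof}

We will apply the theorem to the following incidence conditions. Fix $\eta \in \{0,1\}$ and $m \geq j$, and suppose that $t=\delta-\eta-3j$ is non-negative. A \emph{condition} $\Lambda$ consists of distinct points $p_1,\dots,p_m \in C \setminus A$, points $x_1,\dots,x_j \in X$, and $t$ members of a fixed very ample linear system on $X^m$. Let $T_\Lambda \subset G^m$ be the locus over $(p_1,\dots,p_m)$ where $z_i=x_i$ for $i \leq j$ and $(z_1,\dots,z_m)$ lies on the $t$ hypersurfaces. It is proper.

\begin{coro} \label{coro: slices}
Suppose that $j \geq 4g+8$ and $4j \geq d+3g+5$, and let $\Lambda$ be general. Then every point of $T_\Lambda$ satisfies the conclusions of Theorem \ref{theo: mbb}. In cases \textup{(I)} and \textup{(II)}, $T_\Lambda$ is smooth of pure dimension $\eta$, and the maps $f$ without bubbles are dense in it and satisfy $H^1(f^*T_X(-A-p_1-\dots-p_j))=0$.
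\end{coro}

\begin{proof}
The elements of $G^m$ that violate a conclusion form finitely many irreducible locally closed sets. If one of them met $T_\Lambda$ for general $\Lambda$, it would satisfy (a), (b) and (c) with $k=j$. This contradicts the theorem. The total space of the $T_\Lambda$ is a bundle of products of projective spaces over $G^m$. So the other claims follow from generic smoothness on the unobstructed locus, together with \eqref{eq: four}.
\end{proof}

\section{Interpolation}

Let $M$ be a component of $\Mor_d(C,X)$. Let $\phi(i)$ be the dimension of its image in $X^i$ under evaluation at general points $p_1,\dots,p_i$, and put $r_i=\phi(i+1)-\phi(i)$. Take $(f,p_1,p_2,\dots)$ very general. Let $V_i$ be the component through $f$ of the fiber of $M \to X^i$, and let $\cY_i \subset C \times X$ be the variety swept out by the graphs of its members. Then $\cY_i \to C$ has relative dimension $r_i$, and the graph of $f$ passes through a general point of $\cY_i$. Since $\cY_{i+1} \subset \cY_i$, the sequence $r_i$ is non-increasing. It is positive as long as $\phi(i)<\dim M$.

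\begin{lemm} \label{lemm: fibers}
Suppose that $M$ is not accumulating and $r_i \in \{1,2\}$. Then a very general fiber $Y$ of $\cY_i \to C$ has $a(Y) \leq 3/4$.
\end{lemm}

\begin{proof}
Suppose not. By Proposition \ref{prop: surfaces}, or trivially if $Y$ is a curve, a general point of $Y$ lies on exactly one rational curve in $Y$ of degree $e=2/a(Y) \in \{1,2\}$. This defines a rational map $\cY_i \dashrightarrow \overline M_{0,1}(X,e)$ over $X$. Its restriction to the graph of $f$ is a lift of $f$.
\end{proof}

The first step of the next proof is an effective version, for our threefolds, of the approach of \cite{LRT23}.

\begin{prop} \label{prop: interpolation}
Let $d \geq 33g+40$. A component $M$ of $\Mor_d(C,X)$ that is not accumulating is generically smooth of dimension $\delta=d+3-3\gamma$. It interpolates $j$ points for every $j \leq (d-1)/3-\gamma$.
\end{prop}

\begin{proof}
Let $\kappa$ be the largest number of points that $M$ interpolates. Then $\phi(i) \leq \kappa+2i$ for $i \geq \kappa$.

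\smallskip
\noindent\textbf{Step 1: $\kappa \geq 4g+8$.}
Suppose that $\kappa \leq 4g+7$. Then $\dim M>3\kappa+4$, so $r_\kappa$, $r_{\kappa+1}$ and $r_{\kappa+2}$ lie in $\{1,2\}$. Choose $i \in \{\kappa,\kappa+1\}$ with $r_i=r_{i+1}$, and call this number $r$. Then $\cY_i=\cY_{i+1}$. Since $\cY_{i+1}$ is symmetric in $p_1,\dots,p_{i+1}$, the variety $\cY_i$ depends only on $f$ and not on the general points chosen. It is therefore smooth at the $i$ points $(p_l,f(p_l))$.

Let $\cY$ be a resolution of $\cY_i$ that is an isomorphism over the smooth locus. Put $a=3/4$ if $r=2$, and $a=2/3$ if $r=1$. By Lemma \ref{lemm: fibers}, $K_{\cY}+a'H$ is big on a very general fiber for each rational $a'>a$. As $H$ is semiample, weak positivity \cite[Theorem 4.13]{Cam04} shows that $K_{\cY/C}+a'H$ is pseudo-effective. Lemma \ref{lemm: dimension} then gives
\[
d+3-3g-(\kappa+2i) \leq \dim V_i \leq ad+r(1-i).
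\]
If $r=2$, this says that $d \leq 4(\kappa+3g-1) \leq 28g+24$. If $r=1$, it gives $d \leq 3(2\kappa+3g-1) \leq 33g+39$. Both are excluded. So $\kappa \geq 4g+8$, and $M$ is generically smooth of dimension $\delta$ by Lemma \ref{lemm: vanishing}.

\smallskip
\noindent\textbf{Step 2: breaking off a free curve.}
Let $k$ be the largest integer with $\phi(k)<\delta$. Then $\delta=\phi(k+1) \leq \kappa+2k+2$. If $\kappa \geq k-1$, then $\delta \leq 3\kappa+4$, which is the assertion. So suppose that $\kappa \leq k-2$. Then
\[
3k+\kappa \geq \tfrac43(2k+\kappa) \geq \tfrac43(\delta-2) \geq d+3g+5 .
\]
Put $m=k+1$. Fix general points $p_1,\dots,p_m$ and a general point $(z_1,\dots,z_k)$ of the image of $M$ in $X^k$. Require $z_m$ to lie on $\delta-\phi(k)-1$ general very ample divisors. This cuts out a curve in $M$ whose members all send $p_1$ to $z_1$. By Mori's Bend and Break \cite[II.5]{Kol96}, its closure in $G^m$ contains an element with a bubble over $p_1$.

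As the conditions vary, we obtain an irreducible family $\Sigma$ of such elements in the closure of $M$. It satisfies the hypotheses of Theorem \ref{theo: mbb} with $j=\kappa$ and $\eta=1$. Since $z_1 \in X^\circ$, the bubble is not a line. So a general element of $\Sigma$ consists of a handle $f_0$ satisfying \eqref{eq: four} and one free curve $\rho$, of some degree $e$, attached at $0 \in \bP^1$.

Let $M_0$ be the component of $\Mor_{d-e}(C,X)$ containing $f_0$. The handles pass through $z_2,\dots,z_k$, and $\kappa+1 \leq k-1$. So the image of $M_0$ in $X^{\kappa+1}$ has dimension at least $\phi(\kappa+1)$.

\smallskip
\noindent\textbf{Step 3: a contradiction.}
The space of stable maps is smooth at $f_0 \cup \rho$. So the closure of $M$ contains all small deformations of this map. Since $\rho$ is free, we may take $f_0 \in M_0$ and the attaching point $p \in C$ to be very general.

Let $W \subset X^{\kappa+1}$ be the closure of the image of $M$ under evaluation at very general points $p_1,\dots,p_\kappa$ and at $p$. Placing the last marked point on $\rho$, we see that
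\[
(f_0(p_1),\dots,f_0(p_\kappa),x) \in W \quad \text{for every } x \in \rho(\bP^1).
\]
In particular $M_0$ maps to $W$, and by Step 2 it dominates $W$.

Let $Y \subset X$ be the component through $f_0(p)$ of the corresponding fiber of $W \to X^\kappa$. It is a very general fiber of one of the varieties $\cY_\kappa$. Every small deformation $\rho'$ of $\rho$ with $\rho'(0) \in Y$ can be attached to a deformation of $f_0$ with the same values at $p_1,\dots,p_\kappa$. So $\rho'$ lies in $Y$. These maps dominate $Y$ and form a family of dimension $e+\dim Y$. By Lemma \ref{lemm: dimension}, they have anticanonical degree at least $e$ on a resolution of $Y$. Thus $a(Y) \geq 1$, contrary to Lemma \ref{lemm: fibers}.
\end{proof}

\begin{lemm} \label{lemm: existence}
If $d \geq 33g+40$ is divisible by the index, then $\Mor_d(C,X)$ has a component that is not accumulating.
\end{lemm}

\begin{proof}
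Write $d=4l+e$ with $4 \leq e \leq 7$, so that $l \geq 6g+7$. Compose a map $C \to \bP^1$ of degree $l$ with a very free quartic. The pullback of $T_X$ is a sum of line bundles of degree at least $l$. So it has no $H^1$ after twisting down by $4g+8$ points. Attach a very free curve of degree $e$ at a general point of $X$ and smooth the node. The resulting component interpolates $4g+8$ points, and Lemma \ref{lemm: nolift} applies.
\end{proof}

\section{Varying the domain}

In this section $d \geq 33g+68$ is divisible by the index, and $n=\lceil (d+3g+5)/4 \rceil$. The bound on $d$ gives
\begin{equation} \label{eq: n}
n \geq 4g+8, \qquad n+2 \leq \frac{d-5}{3}-g, \qquad n+g+1 \leq \frac{d-1}{3}-g .
\end{equation}
In cases (I) and (II), let $P$ be the space of maps $f: C \to X$ of degree $d$ that satisfy the constraint and have
\[
H^1(f^*T_X(-A-p_1-\dots-p_n))=0
\]
for general $p_i$. It is smooth of pure dimension $\delta$. We write $P(C)$ in case (I) and $P(C;y,y')$ in case (II). By Lemma \ref{lemm: nolift} and Proposition \ref{prop: interpolation}, a component of $\Mor_d(C,X)$ meets $P(C)$ if and only if it is not accumulating. In particular $P(C)$ is non-empty.

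\begin{lemm} \label{lemm: irrfibers}
Suppose that $P(C)$ is irreducible. For $i \leq n+2$, the evaluation map $P(C) \to X^i$ at general points has irreducible general fibers.
\end{lemm}

\begin{proof}
We use induction on $i$. Suppose that $i \leq n+1$ and that the fiber $P_x$ over a general $x \in X^i$ is irreducible. We must show that evaluation at $p_{i+1}$ on $P_x$ has irreducible general fibers.

By Lemma \ref{lemm: existence}, Proposition \ref{prop: interpolation} and \eqref{eq: n}, some generically smooth component of $\Mor_{d-4}(C,X)$ interpolates $n+2$ points. Let $V$ be a small dense open subset of a component of its fiber over $x$. Evaluation at $p_{i+1}$ is dominant on $V$.

To a pair $(f_0,\rho) \in V \times_X N$ we associate the stable map obtained by attaching $\rho$ at $p_{i+1}$, with the last marked point at $\infty \in \bP^1$. Its pullback of $T_X$ has no $H^1$ after twisting down by $p_1,\dots,p_i$, or by $n$ general points of the handle. So it is a smooth point of the closure of $P_x$ in the space of stable maps over $(p_1,\dots,p_{i+1})$. By Lemma \ref{lemm: lefschetz}, the map $(f_0,\rho) \mapsto \rho(\infty)$ has irreducible general fibers. We conclude by Lemma \ref{lemm: stein}.
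\end{proof}

\begin{prop} \label{prop: specialization}
Let $Z$ be a smooth variety parametrizing a family of data of type \textup{(I)} or \textup{(II)}, with associated spaces $P_\zeta$ for $\zeta \in Z$. Suppose that for general $\zeta$ the evaluation map $P_\zeta \to X^n$ at general points has irreducible general fibers. Then $P_\zeta$ is irreducible or empty for every $\zeta \in Z$.
\end{prop}

\begin{proof}
We use conditions with $j=n$, $\eta=1$ and $m=\delta$. Evaluation at $\delta$ general points is generically finite on each component of each $P_\zeta$. Let $\mathcal L \to Z$ be the smooth variety of all conditions, and let $\mathcal T \to \mathcal L$ be the proper family of the $T_\Lambda$.

For general $\Lambda \in \mathcal L$, lying over $\zeta$, Corollary \ref{coro: slices} shows that $T_\Lambda \cap P_\zeta$ is dense in $T_\Lambda$. It is an irreducible curve by the hypothesis and Bertini's theorem. So $T_\Lambda$ is connected.

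Now let $\zeta$ be arbitrary, and let $\Lambda_0$ be general among the conditions over $\zeta$. By Corollary \ref{coro: slices}, $T_{\Lambda_0}$ is a smooth curve consisting of unobstructed maps. Hence $\mathcal T$ is smooth of dimension $\dim \mathcal L+1$ along it, and $\mathcal T \to \mathcal L$ is smooth along it. By properness, this map is smooth over a neighborhood of $\Lambda_0$. So $T_{\Lambda_0}$ is connected, and therefore irreducible. But it meets every component of $P_\zeta$, and these components cut out disjoint open subsets of it. So there is at most one component.
\end{proof}

\begin{theo} \label{theo: irreducible}
The space $P(C)$ is irreducible for every smooth projective curve $C$ of genus at most $g$.
\end{theo}

\begin{proof}
We use induction on the genus. In genus $0$ the members of $P(\bP^1)$ are very free, so Theorem \ref{theo: BJ} applies. Assume the statement in genus $\gamma<g$. Choose a curve $C$ of genus $\gamma$ and general points $u,v \in C$, and put $B_0=C/(u \sim v)$.

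\smallskip
\noindent\textbf{The nodal curve.}
The space $P(C;y,y')$ is open in a fiber of the evaluation map $P(C) \to X^2$ at $u,v$. By Lemma \ref{lemm: irrfibers} with $i=n+2$, Proposition \ref{prop: specialization} applies with $Z=X^\circ \times X^\circ$. In particular $P(C;y,y)$ is irreducible or empty for every $y \in X^\circ$.

The union of the spaces $P(C;y,y)$ is an open subset $P_0 \subset \Mor_d(B_0,X)$, and it is smooth over $X^\circ$. So $P_0$ is irreducible or empty. Its members satisfy $H^1(B_0,f^*T_X)=0$.

\smallskip
\noindent\textbf{The general curve.}
Suppose that $P(B)$ is reducible for a general curve $B$ of genus $\gamma+1$. Choose a smoothing $\mathcal B \to Z$ of $B_0$ over a smooth curve, such that all the other fibers have this property. After a finite base change, there are two distinct components $\mathcal M_1$, $\mathcal M_2$ of $\Mor_d(\mathcal B/Z,X)$, each of which contains a component of $P(B_\zeta)$ for general $\zeta$. We claim that both of them meet $P_0$. This is a contradiction, since $\Mor_d(\mathcal B/Z,X)$ is smooth along the connected set $P_0$.

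To prove the claim, use conditions with $j=n+g+1$, $\eta=0$ and $m=\delta$. Here $\delta=d-3\gamma$, both for case (I) on $B_\zeta$ and for case (III) on $C$. The conditions on all the fibers form an irreducible variety $\mathcal L$. By Proposition \ref{prop: interpolation} and \eqref{eq: n}, each component of $P(B_\zeta)$ interpolates $j$ points. So $\mathcal M_i$ meets $T_\Lambda$ for general $\Lambda \in \mathcal L$. By properness, its closure in the space of pointed stable maps meets $T_\Lambda$ for every $\Lambda$.

Take $\Lambda$ general among the conditions on $B_0$. By Corollary \ref{coro: slices} in case (III), every point of $T_\Lambda$ is a map $f: B_0 \to X$ without bubbles. It has $f(u) \in X^\circ$, and $H^1(C,f^*T_X(-D))=0$ for every effective $D$ of degree at most $j-\gamma$. Since $j-\gamma \geq n+2$, it lies in $P_0$. This proves the claim.

\smallskip
\noindent\textbf{Every curve.}
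We now know that $P(B)$ is irreducible for general $B$ of genus $\gamma+1$. Take a family over a smooth variety that contains every curve of this genus. By Lemma \ref{lemm: irrfibers}, Proposition \ref{prop: specialization} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
By Theorem \ref{theo: irreducible}, exactly one component of $\Mor_d(B,X)$ is not accumulating. Proposition \ref{prop: interpolation} gives its stated properties. The general member of any other component lifts to the universal family of lines or of conics. If the induced map to the base is constant, that member covers a line or a conic. So it remains to check that the families of covers are components. Recall that $\Mor_l(B,\bP^1)$ is irreducible of dimension $2l+1-g$ for $l \geq 2g$.

By Corollary \ref{coro: linesconics}, the covers of the conics in one component form an irreducible family of dimension $d+3-g$. A general conic has restricted tangent bundle $\cO(2) \oplus \cO^{\oplus 2}$. So $h^0(f^*T_X)=d+3-g$ for a general cover $f$, and the family is dense in a component.

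The covers of the lines in one component form an irreducible family of dimension $2d+2-g$, which sweeps out a surface $Y$. Let $M$ be a component containing it. Since $\dim M>d+3$, Lemma \ref{lemm: dimension} shows that $M$ is not dominant. So $M$ sweeps out $Y$, and its general member lifts to the surface $S \to \Gamma$ of Proposition \ref{prop: surfaces}. Specialize this member to a cover of a general line. The limit in $S$ consists of that cover and some curves of degree $0$. By $(*)$, no curve of degree $0$ dominates $\Gamma$. So the general member of $M$ has degree $0$ over $\Gamma$, and it covers a line.
\end{proof}

\begin{exam} \label{exam: lists}
Let $X$ be general with $H^3=14$ or $18$. Its Hilbert scheme of conics is, respectively, the surface of lines of a cubic threefold or an abelian surface \cite[Theorem 1.1.1]{KPS18}. Its lines are parametrized by a smooth irreducible curve of genus at least $2$; see the proof of \cite[Theorem 1.1]{LT21}. Both spaces embed in abelian varieties. So they receive no non-constant map from a very general curve $B$ of genus $g \geq 1$. For such $B$ and $d \geq 33g+68$, the space $\Mor_d(B,X)$ has two components when $d$ is odd and three when $d$ is even, just as for $\bP^1$.

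Now take $B$ to be the curve of lines $\Gamma$ itself. The sections of $S \to \Gamma$ of large degree $d$ depend on $2d-O(1)$ parameters. By the last argument of the proof above, they lie in a component of the fourth kind.
\end{exam}

\section{Geometric Manin's Conjecture} \label{sec: GM}

We follow \cite[Section 9]{LT21}, with $B$ in place of $\bP^1$; see also \cite{FO26}. A component of $\Mor(B,X)$ is discarded if it is not dominant, or if its general member lifts to an $a$-cover whose adjoint divisor has positive Iitaka dimension. The conditions concerning other $a$-covers are vacuous here, by Theorem \ref{theo: norigid}. The remaining components are the Manin components, and the conjecture predicts exactly one in each large degree divisible by the index. Put
\[
\overline N(X,B,q,d)=\sum_M q^{\dim M},
\]
where $M$ runs over the Manin components of degree at most $d$.

\begin{proof}[Proof of Corollary \ref{coro: manin}]
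The first component in Theorem \ref{theo: main} is a Manin component by Lemma \ref{lemm: nolift}. Any other dominant component lifts to a resolution $W$ of the universal family over a component of the space of conics. We saw in the proof of Lemma \ref{lemm: nolift} that $W \to X$ has degree at least $2$. The effective divisor $K_W+H$ has degree $0$ on the conics, so $W$ is an $a$-cover. By Theorem \ref{theo: norigid}, such a component is discarded. The asymptotic formula follows by summing $q^{i+3-3g}$ over $i \leq d$.
\end{proof}

\section{Gromov-Witten theory} \label{sec: gw}

Suppose that $d+3-3g=3m$. The fixed-domain Gromov-Witten invariant is the virtual degree of the map
\[
\overline{\mathcal M}_{g,m}(X,d) \to \overline{\mathcal M}_{g,m} \times X^m .
\]
Following \cite{BLLRST23}, we call it enumerative if a general fiber consists of finitely many reduced points, all with smooth domain.

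\begin{proof}[Proof of Corollary \ref{coro: gw}]
Suppose that $(*)$ holds and $d \geq 21(g+1)$. Then $m \geq 4g+8$ and $4m \geq d+3g+5$. Corollary \ref{coro: slices}, applied in case (I) with $j=m$ and $\eta=0$, gives enumerativity. It does so over every smooth curve of genus $g$, provided that the marked points and their images are general.

If $(*)$ fails, then $X$ contains a surface swept out by the lines through one point. Since $X$ also carries free conics, \cite[Proposition 1.7]{BLLRST23} shows that enumerativity fails in arbitrarily large degrees for every $g \geq 1$.
\end{proof}

\begin{rema}
The stable maps responsible for this failure have a constant handle at the vertex of a cone. The vertex is joined to each general point by a line and a conic. The same maps show that Theorem \ref{theo: mbb} is false without $(*)$. They do not give a counterexample to Theorem \ref{theo: main}.
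\end{rema}

\end{document}
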